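\documentclass[oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hyp}{Hypothesis (abc)}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\li}{\mathcal{L}}
\newcommand{\Li}{\overline{\mathcal{L}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ho}{\mathrm{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\disc}{disc}
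\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\title[Bertini regularity for small sections]{The Bertini regularity theorem for small sections under the uniform $abc$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be a projective arithmetic variety with an ample Hermitian line bundle $\Li$, and let $\Y\subset\X$ be a regular arithmetic subvariety of dimension $n$. Assuming the uniform $abc$ conjecture for number fields, we show that a section of $\Li^{\otimes d}$ of norm less than $1$ cuts out a regular divisor on $\Y$ with probability tending to $\zeta_\Y(n+1)^{-1}$ as $d\to\infty$. There is no restriction on the residual characteristic. The conjecture is needed only at points whose residue field has more than $\exp(cd^n)$ elements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

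This paper is devoted to Theorem \ref{main}, a conditional Bertini theorem in Arakelov geometry.

Over an infinite field, a general hyperplane section of a smooth variety is smooth. Over a finite field, Poonen \cite{Po04} showed that smooth hypersurface sections of large degree have a positive density, given by a zeta value. Over $\Z$ the appropriate property is regularity. In Arakelov geometry one also needs the section to be small at infinity, since this is what controls the height of its divisor.

Wang \cite{Wa22} asked for the density of regular divisors among small sections of degree $d$. He found the expected zeta value when regularity is tested only over the primes $p\le e^{\varepsilon d}$. The discriminant of such a section can be as large as $\exp(Cd^n)$, so this leaves a long range of primes untested, and it does not produce a regular divisor. We treat all primes, under a standard Diophantine conjecture.

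\subsection{Main theorems}

An \emph{arithmetic variety} is an integral separated scheme, flat and of finite type over $\Z$. Let $\X$ be a projective arithmetic variety and $\Li$ an ample Hermitian line bundle on $\X$. Write $\ho^0_{\mathrm{Ar}}(\X,\Li^{\otimes d})$ for the finite set of sections with $\lVert\sigma\rVert_\infty<1$. A set $\mathcal P$ of sections has \emph{Arakelov density} $\mu$ if
\[
\lim_{d\to\infty}\frac{\#\big(\mathcal P\cap \ho^0_{\mathrm{Ar}}(\X,\Li^{\otimes d})\big)}{\#\ho^0_{\mathrm{Ar}}(\X,\Li^{\otimes d})}=\mu .
\]

For a number field $K$ and $\alpha\in K\smallsetminus\{0,1\}$, let $h(\alpha)$ be the absolute logarithmic Weil height, and put
\[
\delta(K)=\frac{\log|\disc K|}{[K:\Q]},\qquad
\rad_K(\alpha)=\frac1{[K:\Q]}\sum_{\p}\log \mathrm N\p ,
\]
where $\p$ runs over the primes of $K$ at which $\alpha$ or $1-\alpha$ is not a unit. The uniform $abc$ conjecture of Granville and Stark \cite{GS00} asserts that
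\[
h(\alpha)\le(1+\varepsilon)\big(\rad_K(\alpha)+\delta(K)\big)+C_\varepsilon
\]
with $C_\varepsilon$ independent of $K$. We use only the following consequence of it, which allows any fixed multiple of $\delta(K)$ and an error growing with the degree.

\begin{hyp}
There is $\gamma\ge0$ such that, for every $\varepsilon>0$, there is $C_\varepsilon$ with
\[
h(\alpha)\le(1+\varepsilon)\rad_K(\alpha)+\gamma\,\delta(K)+C_\varepsilon[K:\Q]^{\varepsilon}
\]
for all number fields $K$ and all $\alpha\in K\smallsetminus\{0,1\}$.
\end{hyp}

\begin{thm}\label{main}
Assume Hypothesis \textup{(abc)}. Let $\X$ be a projective arithmetic variety, $\Li$ an ample Hermitian line bundle on $\X$, and $\Y\subset\X$ a locally closed subscheme which is a regular arithmetic variety of dimension $n$. Then the set of sections $\sigma$ such that $\Y\cap\dv\sigma$ is regular of pure dimension $n-1$ (or empty) has Arakelov density
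\[
\zeta_\Y(n+1)^{-1}=\prod_{x\in|\Y|}\big(1-\#\kappa(x)^{-(n+1)}\big).
\]
\end{thm}

The case $\Y=\X$ is the problem studied in \cite{Wa22}. It gives the following existence statement.

\begin{cor}\label{exist}
Assume Hypothesis \textup{(abc)}, and let $\X$ be regular of dimension at least $2$. For every large $d$ there is a section of $\Li^{\otimes d}$ of norm less than $1$ whose divisor is a regular arithmetic variety.
\end{cor}

The proof works for other norms as well, for instance for boxes of coefficients.

\begin{cor}\label{forms}
Assume Hypothesis \textup{(abc)}, and fix $m\ge1$ and $R>1$. Among the forms of degree $d$ in $\Z[T_0,\dots,T_m]$ with coefficients less than $R^d$ in absolute value, the proportion that define a regular hypersurface of $\pr^m_\Z$ tends to $\prod_{i=2}^{m+2}\zeta(i)^{-1}$ as $d\to\infty$.
\end{cor}

We have not been able to remove the hypothesis from Theorem \ref{main}. It enters only through Lemma \ref{belyi}, and the rest of the argument gives the following.

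\begin{thm}\label{uncond}
Let $\X,\Li,\Y$ be as in Theorem \ref{main}, without assuming Hypothesis \textup{(abc)}. There is $c>0$ with the following property. The set of sections $\sigma$ of degree $d$ such that $\Y\cap\dv\sigma$ has no singular closed point $x$ with
\[
\#\kappa(x)\le\exp(cd^n)\qquad\text{or}\qquad \operatorname{char}\kappa(x)\le e^{cd}
\]
has Arakelov density $\zeta_\Y(n+1)^{-1}$.
\end{thm}

\subsection{Comparison with earlier results}

Poonen \cite[Theorem 5.1]{Po04} obtained the same zeta value for regular subschemes of $\pr^N_\Z$. He assumed the $abc$ conjecture over $\Q$ and an auxiliary conjecture which holds in the projective case. In his density the coefficients tend to infinity one after another while the degree is fixed, so there is no control of the norm. His proof relies on Granville's method \cite{Gr98}, which uses a Belyi map adapted to the roots of the discriminant along a line. That map depends on the degree and on the line, and the resulting constants are of no use for coefficients of size $e^{O(d)}$. Theorem \ref{main} is the counterpart of Poonen's theorem for the Arakelov density. It needs no auxiliary conjecture, but it needs $abc$ uniformly in the number field.

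The preprint \cite{H26} invokes a proof by OpenAI of the $abc$ conjecture over a fixed number field. We have not examined that proof and do not use it. The fields occurring below have degree up to $Cd^{n-1}$, so a statement for a fixed field, or for fields of bounded degree, would not suffice for our argument.

Unconditionally, Wang \cite[Theorem 1.1]{Wa22} treats $\Y=\X$ and residual characteristics up to $e^{\varepsilon d}$. Bhargava, Shankar and Wang \cite{BSW1,BSW2} treat all primes for polynomials in one variable and for binary forms, with the degree fixed and the height tending to infinity. The case $m=1$ of Corollary \ref{forms} is a conditional version of their theorem in which the degree grows.

Other Bertini theorems in this setting concern different properties. Moriwaki \cite{Mo95} and Ikoma \cite{Ik15} construct small sections whose divisor has smooth generic fiber. Charles \cite{Ch21} shows that irreducible divisors have density $1$. Autissier \cite{Au01} obtains smooth fibers after a finite extension of the base.

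\subsection{Method of proof}

Locally a section is a function $f$ on $\Y$, which can be differentiated in the $n-1$ directions along the fibers. The equations $\partial_1f=\dots=\partial_{n-1}f=0$ define an arithmetic curve, the polar curve of $f$. The main observation is that the functions $f-1,\dots,f-B$ all have the same polar curve, and that their singular points all lie on it.

We show that the logarithmic discriminant of this curve and the total height of $f$ on it are both $O(d^n)$. A singular point of $f-\nu$ of norm at least $\exp(cd^n)$ gives a repeated prime factor of $f-\nu$ on the curve, whose logarithmic norm has this same order. Hypothesis (abc) then bounds the number of such $\nu$ independently of $B$. The Belyi map in this step depends only on $B$, and not on $d$ or $f$. This use of Belyi maps goes back to Elkies \cite{El91}, and Granville \cite{Gr98} applied it to consecutive integers to bound gaps between squarefree numbers.

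The points of norm less than $\exp(cd^n)$ must be handled unconditionally. If small functions fill the residue field of $x$, the probability of a singularity at $x$ is essentially the expected one. If they do not, a sum-product argument taken from \cite{BKT04,GK07} shows that $x$ lies on a hypersurface of unusually small degree and height. On that hypersurface, which has dimension $n-1$, the $n$ equations $f=\partial_if=0$ are overdetermined. We exclude their solutions by a sieve that plays the role of Ekedahl's \cite{Ek91}, with a saving large enough to be summed over all the hypersurfaces. It is proved by degree reduction, an idea from incidence geometry \cite{GuK10} and the inverse sieve problem \cite{Wal12}.

\subsection{Organization of the paper}

Section \ref{sec2} translates the counting of small sections into statements about filtered rings. Section \ref{sec3} contains the sieve. Sections \ref{sec4} and \ref{sec5} treat singular points of small and of large norm. The results stated above are deduced in Section \ref{sec6}.

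\subsection{Notation}
\begin{enumerate}
\item We fix $\X,\Li,\Y$ as in Theorem \ref{main} and put $m=n-1$. The set of closed points of $\Y$ is $|\Y|$. A closed point $x$ has maximal ideal $\m_x$, residue field $\kappa(x)$ and \emph{norm} $\#\kappa(x)$.
\item A section is \emph{singular at} $x\in|\Y|$ if its local equation on $\Y$ lies in $\m_x^2$. The sections counted in Theorem \ref{main} are those singular at no closed point.
\item The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the fixed data, including the norms and charts of Section \ref{sec2} and the number $\gamma$, but never on $d$.
\end{enumerate}

\section{Arithmetic ampleness}\label{sec2}

\subsection{Counting small sections}

Ampleness of $\Li$ is meant in the sense of Zhang \cite{Zh95}: the bundle $\li$ is ample, its smooth metric is semipositive, and for large $d$ the group $\Lambda_d=\ho^0(\X,\li^{\otimes d})$ is generated by sections of norm less than $1$. Ampleness is preserved by restriction to a closed arithmetic subvariety, and by multiplication of the metric by a constant less than $1$. We use two known facts, recalled in \cite[Section 2]{Wa22}.
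\begin{itemize}
\item There is $\varepsilon_0>0$ such that, for large $d$, the group $\Lambda_d$ has a basis of sections of norm at most $e^{-\varepsilon_0d}$ \cite{Ch21}.
\item By the arithmetic Hilbert--Samuel theorem, $\log\#\ho^0_{\mathrm{Ar}}(\X,\Li^{\otimes d})=O(d^{\dim\X})$.
\end{itemize}

Fix $\rho\ge1$ and, for each $d$, a norm $|\cdot|$ on $\Lambda_d\otimes\R$ such that
\begin{equation}\label{norms}
\rho^{-d}\lVert\sigma\rVert_\infty\le|\sigma|\le\lVert\sigma\rVert_\infty .
\end{equation}
Put $\Omega_d(t)=\{\sigma\in\Lambda_d:|\sigma|<t\}$, and let $\Pr$ be the uniform probability on $\Omega_d(1)$. We prove Theorems \ref{main} and \ref{uncond} with $\Omega_d(1)$ in place of $\ho^0_{\mathrm{Ar}}(\X,\Li^{\otimes d})$, for any such norms. Note that $\log\#\Omega_d(2)\le Cd^{\dim\X}$.

The next lemma is a volume comparison of the kind used in \cite{Ch21,Wa22}.

\begin{lem}\label{folner}
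Let $\eta>0$.
\begin{enumerate}[(a)]
\item The ratio $\#\Omega_d(1+e^{-\eta d})/\#\Omega_d(1)$ tends to $1$.
\item Let $d$ be large, let $E\subset\Omega_d(1)$, and let $T\subset\Omega_d(e^{-\eta d})$ be non-empty. If the fibers of the addition map $E\times T\to\Lambda_d$ have at most $\mu$ elements, then $\Pr(E)\le2\mu/\#T$.
\item If $Z\subset\X$ is a fixed closed subscheme of dimension $0$, then $\sigma|_Z$ becomes equidistributed in $\ho^0(Z,\li^{\otimes d})$ as $d\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The rank $r_d$ of $\Lambda_d$ grows polynomially, and $\Lambda_d$ has a fundamental domain in the closed ball of radius $\beta=r_de^{-\varepsilon_0d}$. Comparing volumes, the ratio in (a) is at most $\big((1+e^{-\eta d}+\beta)/(1-\beta)\big)^{r_d}$, which tends to $1$. Part (b) follows because $E+T\subset\Omega_d(1+e^{-\eta d})$.

For (c), the restriction map from $\Lambda_d$ is onto for large $d$, and its target has bounded order. So every element of the target lifts to $\Omega_d(e^{-\varepsilon_0d/2})$. Translating by these lifts and using (a), we see that the probabilities of any two fibers differ by $o(1)$.
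\end{proof}

\subsection{Filtered coordinate rings}

Let $A$ be a ring with given generators $y_1,\dots,y_N$. For an integer $j\ge0$, let $A_j$ be the finite set of elements $P(y_1,\dots,y_N)$, where $P$ is an integer polynomial of degree at most $j$ and the absolute values of its coefficients have sum at most $2^j$. For real $j$ put $A_j=A_{\lfloor j\rfloor}$. For integers $i,j$ we have
\begin{equation}\label{filt}
A_i\pm A_i\subset A_{i+1},\qquad A_iA_j\subset A_{i+j}.
\end{equation}
Quotients of $A$ carry the image filtration. A fixed derivation from $A$ to a quotient $\bar A$ maps $A_j$ into $\bar A_{Cj}$.

\begin{lem}\label{affine}
Every point of $\Y$ has arbitrarily small affine open neighborhoods $W=\Spec A$ with the following property. There are generators of $A$, a constant $\eta>0$, and for each large $d$ a section $u_d\in\Lambda_d$ invertible on $W$, such that the additive map $\sigma\mapsto f_\sigma=(\sigma/u_d)|_W$ satisfies:
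\begin{enumerate}[(a)]
\item every element of $A_{\eta d}$ equals $f_\sigma$ for some $\sigma\in\Omega_d(e^{-\eta d})$;
\item $f_\sigma\in A_{Cd}$ for every $\sigma\in\Omega_d(2)$.
\end{enumerate}
Moreover,
\begin{equation}\label{size}
cj^n\le\log\#A_j\le Cj^n\qquad(j\ge1).
\end{equation}
\end{lem}

\begin{proof}
Let $x\in\Y$. Choose sections $v,v'$ of consecutive large degrees, of norm less than $1$, not vanishing at $x$. Let $O\subset\X$ be a small open neighborhood of $x$ on which they are invertible and in which $\Y\cap O$ is closed. By ampleness, some section of a power of $\li$ has its non-vanishing locus containing $x$ and contained in $O$. Multiply it by a high power of $v$. We obtain $s_0\in\Lambda_k$ of norm less than $1$ with $x\in\X_{s_0}\subset O$, where $\li^{\otimes k}$ is very ample and $\Lambda_k$ is generated by sections $s_1,\dots,s_N$ of norm less than $1$. Embed $\X$ in $\pr^N_\Z$ by $(s_0:\dots:s_N)$, and put $W=\Y\cap\X_{s_0}$ and $y_i=s_i/s_0$.

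For each class $b$ modulo $k$, fix a monomial $w_b$ in $v,v'$ whose degree lies in $b$. For large $d\in b$, let $u_d=w_bs_0^a$, with $a=d/k+O(1)$ chosen so that $u_d$ has degree $d$.

Let $\theta<1$ bound the norms of the $s_i$. If $P$ represents an element of $A_j$ and $j\le a$, then $u_dP(y)$ is a global section of norm at most $2^j\theta^a$. This gives (a) for $\eta$ small enough.

For (b), we first show that for large $a'$ every $\tau\in\Lambda_{ka'}$ is the restriction of an integer form with coefficients at most $C^{a'}(1+\lVert\tau\rVert_\infty)$. Let $I$ be the homogeneous ideal of $\X$, and let $P_0$ be any integer form restricting to $\tau$. Every holomorphic function on the affine cone over $\X(\C)$ extends to $\C^{N+1}$, by Cartan's Theorem B. By the open mapping theorem, the extension can be chosen so that its supremum on the unit polydisc is at most a constant times the supremum of the given function on a fixed compact set. Apply this to $\tau$, take the Taylor component of degree $a'$, and take real parts of the coefficients. We get a real form $P_1$ with coefficients at most $C^{a'}\lVert\tau\rVert_\infty$, and $P_0-P_1\in I_{a'}\otimes\R$ because $\X_\C$ is reduced. Write $P_0-P_1$ as a real combination of monomial multiples of fixed generators of $I$, and round the coefficients to integers. This gives a form in $P_0+I_{a'}$ whose distance to $P_1$ is polynomial in $a'$, as required.

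Now take $\tau=\sigma w_{-b}$ with $\sigma\in\Omega_d(2)$, so that $\lVert\tau\rVert_\infty\le2\rho^d$. The function $\tau/s_0^{a'}$ lies in $A_{Cd}$, and $f_\sigma$ is its product with one of finitely many fixed elements of $A$. This proves (b).

Multiplication by $s_0^j$ embeds $A_j$ in the set of sections of $\li^{\otimes kj}$ of norm less than $2^j$ on the closure $\overline\Y$. The Hilbert--Samuel theorem on $\overline\Y$ gives the upper bound in \eqref{size}. For the lower bound, count polynomials in $m$ of the $y_i$ that are algebraically independent over $\Q$.
\end{proof}

We use the arithmetic B\'ezout inequality in the following form \cite[\S3.2]{BGS94}. For an effective cycle $V$ on $\pr^N_\Z$, let $\deg V$ be the degree of its generic fiber and $h(V)$ its height with respect to $\mathcal O(1)$ with the Fubini--Study metric. Then $h(V)\ge0$, and $h(V)\ge\log2$ if $V$ is non-zero and vertical. Let $P$ be an integer form of degree $j$ whose coefficients have absolute sum at most $2^j$. If $P$ vanishes identically on no component of $V$, then
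\begin{equation}\label{bezout}
\deg(V\cdot\dv P)\le j\deg V,\qquad h(V\cdot\dv P)\le j\big(h(V)+\deg V\big).
\end{equation}

\begin{lem}\label{hypersurface}
Let $A$ be as in Lemma \ref{affine}, let $j\ge1$, and let $a\in A_j$ be non-zero. Then there are at most $Cj$ primes minimal over $(a)$, and
\[
\log\#(A/aA)_i\le Cj^n\,i^{n-1}\qquad(i\ge1).
\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{bezout} with $V=\overline\Y$, since each component of the intersection has degree at least $1$ or height at least $\log 2$.

Put $N_i=\#(A/aA)_i$. As $A$ is a domain and $A_i+aA_i\subset A_{i+j+1}$, we have $N_i\cdot\#A_i\le\#A_{i+j+1}$. The sequence $N_i$ is non-decreasing, so $i$ applications of this inequality give $N_i^{\,i}\le\#A_{i(j+2)}$. Now use \eqref{size}.
\end{proof}

\subsection{Charts}

A \emph{chart} consists of an open set $W=\Spec A$ as in Lemma \ref{affine}, an integral closed subscheme $Z=\Spec\bar A$ of $W$, elements $t_1,\dots,t_m\in A$, and derivations $\partial_1,\dots,\partial_m:A\to\bar A$ with $\partial_it_k=\delta_{ik}$. We require it to be of one of two types:
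\begin{itemize}
\item \emph{smooth}: $Z=W$ is smooth over $\Z$, and the $\mathrm dt_i$ form a basis of $\Omega^1_{W/\Z}$;
\item \emph{vertical}: $Z$ lies in the fiber over a prime $p$.
\end{itemize}

There are finitely many charts whose subschemes $Z$ cover $\Y$. Indeed, smooth charts cover the smooth locus. Its complement lies in finitely many fibers, because $\Y_\Q$ is smooth. At a closed point $x$ of the complement, lying over $p$, the space $\Omega^1_{\Y/\Z}\otimes\kappa(x)=\m_x/(\m_x^2,p)$ has dimension $n$. So $\Omega^1_{\Y/\Z}$ restricts to a locally free sheaf of rank $n$ on each reduced irreducible component of the complement. Locally it has a basis $\mathrm dt_1,\dots,\mathrm dt_n$, and the first $m$ elements of the dual basis give a vertical chart.

In a chart we put
\[
J(f)=(f,\partial_1f,\dots,\partial_mf)\in\bar A^{\,n}.
\]
If $\sigma$ is singular at $x\in|Z|$, then $J(f_\sigma)$ vanishes at $x$.

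\section{A sieve for overdetermined systems}\label{sec3}

The following proposition says that $r$ random functions on a scheme of dimension $r-1$ rarely have a common zero at a point where their values are well spread out.

\begin{prop}\label{sieve}
Let $r,b\ge1$ and $M,D\ge2$ be integers. Let $R$ be a domain with finite subsets $\{0,1\}\subset R_1\subset R_2\subset\cdots$ satisfying \eqref{filt} and $\log\#R_i\le Mi^{r-1}$. Let $\Lambda$ be an abelian group and $J:\Lambda\to R^r$ an additive map. Let $\Omega,\Omega',T$ be non-empty finite subsets of $\Lambda$ with
\[
T\cup(\Omega+T)\subset\Omega',\qquad\#\Omega'\le2\#\Omega,\qquad\#\Omega<2^M,\qquad J(\Omega')\subset(R_M)^r .
\]
Let $\mathcal Q$ be a set of prime ideals of $R$. Suppose that there is a random subset $S\subset T$, with at most $b$ elements, satisfying the following condition.
\begin{itemize}
\item[\textup{(Z)}] For every $\p\in\mathcal Q$, every field $k\supset R/\p$, and every non-zero polynomial over $k$ in $r$ variables of degree at most $D$, the probability that the polynomial vanishes on all of $J(S)\bmod\p$ is at most $1/2$.
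\end{itemize}
Then the proportion $\theta$ of $\sigma\in\Omega$ such that $J(\sigma)\equiv0\pmod\p$ for some $\p\in\mathcal Q$ satisfies
\[
\theta\le CM^CD^{-1/2},
\]
where $C$ depends only on $r$ and $b$.
\end{prop}

\begin{proof}
Let $\Omega_0\subset\Omega$ be the set in question. For each $\sigma\in\Omega_0$, choose $\p_\sigma\in\mathcal Q$ with $J(\sigma)\equiv0\pmod{\p_\sigma}$. Choose also a valuation $v_\sigma$ of the fraction field of $R$ whose ring dominates $R_{\p_\sigma}$.

\emph{Step 1: an auxiliary polynomial.} Put $E=\binom{D+r}r$, $e=\lfloor E/3\rfloor$ and $L=MD+\lceil\log_2E\rceil$. A polynomial of degree at most $D$ with coefficients in $R_i$ maps $(R_M)^r$ into $R_{i+L}$.

If $\log\#R_{1+uL}$ more than doubles at each of the first $u$ steps, then $2^u\log2\le M(1+uL)^{r-1}$, so $u\le C\log(MD)$. Hence there is $i\le CMD\log(MD)$ with
\[
\log\#R_{i+L}\le2\log\#R_i .
\]
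Fix such an $i$ and put $I=i+L+1$.

Let $\tau_1,\dots,\tau_e$ be any elements of $\Omega'$. Since $(\#R_i)^E>(\#R_{i+L})^e$, the pigeonhole principle gives a non-zero polynomial $G$ of degree at most $D$, with coefficients in $R_{i+1}$, such that
\[
G(J(\tau_1))=\dots=G(J(\tau_e))=0 .
\]

\emph{Step 2: a large set avoiding the $\tau_l$.} For $\sigma\in\Omega_0$, let $v_\sigma(G)$ be the least valuation of a coefficient of $G$. Divide $G$ by a coefficient of that valuation and reduce. This gives a non-zero polynomial $G_\sigma$ over the residue field of $v_\sigma$, which contains $R/\p_\sigma$. For $g\in T$ put
\[
N_g=\{\sigma\in\Omega_0:G_\sigma(J(g))\ne0\}=\{\sigma\in\Omega_0:v_\sigma(G(J(g)))=v_\sigma(G)\}.
\]
By (Z), the expectation of $\sum_{g\in S}\#N_g$ is at least $\#\Omega_0/2$. So some $g\in T$ has
\[
\#N_g\ge\frac{\#\Omega_0}{2b}\ge\frac{\theta\,\#\Omega'}{4b}.
\]
If $\sigma\in\Omega_0$ and $\sigma+g=\tau_l$, then $J(g)\equiv J(\tau_l)\pmod{\p_\sigma}$, and therefore $G_\sigma(J(g))=0$. Thus the subset $g+N_g$ of $\Omega'$ contains none of the $\tau_l$.

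\emph{Step 3: there are few possibilities for this set.} For a given $\sigma$, the sum of a uniformly random subfamily of the coefficients of $G$ has valuation $v_\sigma(G)$ with probability at least $1/2$. Since $\#\Omega<2^M$, there are such sums $\psi_1,\dots,\psi_M$ with $v_\sigma(G)=\min_u v_\sigma(\psi_u)$ for all $\sigma\in\Omega_0$. So $g+N_g$ is determined by
\[
\big(g,\ G(J(g)),\ \psi_1,\dots,\psi_M\big)\in T\times(R_I)^{M+1}.
\]

We have found a family of at most $(2\#R_I)^{M+1}$ subsets of $\Omega'$, each of density at least $\theta/4b$, such that every $e$-tuple in $\Omega'$ avoids one of them. A uniformly random $e$-tuple avoids a given one with probability at most $\exp(-e\theta/4b)$. Hence
\[
\frac{e\theta}{4b}\le(M+1)\log(2\#R_I)\le CM^2\big(MD\log(MD)\big)^{r-1}.
\]
As $e\ge D^r/(5\,r!)$, the proposition follows.
\end{proof}

We will always apply the proposition with $\Lambda=\Lambda_d$, $\Omega=\Omega_d(1)$, $\Omega'=\Omega_d(1+e^{-\eta d})$, $T=\Omega_d(e^{-\eta d})$ and $M\le d^C$. We describe $S$ as a random subset of $A_{\eta d}$, which we lift to $T$ by Lemma \ref{affine}(a). For large $d$, the conditions on $\Omega$, $\Omega'$ and $T$ then hold by Lemma \ref{folner}(a) and Lemma \ref{affine}(b).

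\section{Singular points of small norm}\label{sec4}

This section is unconditional. Fix a chart and put $\ell=\lfloor\eta d/4\rfloor$. For $x\in|Z|$, let $q_j(x)$ be the cardinality of the image of $A_j$ in $\kappa(x)$. We call $x$ \emph{saturated} if $q_\ell(x)=\#\kappa(x)$; this notion depends on $d$. Let $j(x)$ be the least integer $j\ge7$ such that $A_j\cap\m_x\neq\{0\}$.

\subsection{Saturated points}

\begin{lem}\label{saturated}
For large $d$, every saturated point $x$ satisfies
\[
\Pr(\sigma\text{ is singular at }x)\le2\,\#\kappa(x)^{-(n+1)}.
\]
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the ideal generated by $\m_x\cap A_{2\ell+1}$. For $a,a'\in A_\ell$, each of $a+a'$ and $aa'$ is congruent modulo $\m_x$ to an element of $A_\ell$, and the difference lies in $\mathfrak a$. So the image of $A_\ell$ in $A/\mathfrak a$ is a subring containing the generators, and is therefore all of $A/\mathfrak a$. Since $A_\ell\cap\m_x\subset\mathfrak a$, it follows that $\mathfrak a=\m_x$.

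Thus $\m_x/\m_x^2$ has a basis $\pi_1,\dots,\pi_n$ in $A_{2\ell+1}$. The set $A_\ell+\sum_i\pi_iA_\ell\subset A_{4\ell}$ maps onto $A/\m_x^2$, which has $\#\kappa(x)^{n+1}$ elements. Apply Lemma \ref{folner}(b) with $\mu=1$, taking for $T$ lifts of a set of representatives.
\end{proof}

\subsection{Growth in the residue field}

The proof of the next lemma is the ratio-set argument of \cite{BKT04,GK07}.

\begin{lem}\label{growth}
For $x\in|Z|$ and $j\ge5$, either $q_{4j}(x)=\#\kappa(x)$ or $q_{4j}(x)\ge q_j(x)^2/2$.
\end{lem}

\begin{proof}
Let $U$ be the image of $A_j$ in $\kappa=\kappa(x)$, let $q=\#U$, and let $Q$ be the set of quotients of two elements of $U-U$. Then $U\subset Q$. We claim that some $\xi$ in $Q$, $Q+Q$ or $Q\cdot Q$ satisfies
\[
\#(U+\xi U)>\tfrac12\min(q^2,\#\kappa).
\]

If $Q\ne\kappa$, then $Q$ is not closed under both addition and multiplication, because $U$ generates the finite ring $\kappa$. Take a sum or product $\xi\notin Q$. Then $(u,u')\mapsto u+\xi u'$ is injective on $U^2$.

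If $Q=\kappa$, consider the number of solutions of $u_1+\xi u_2=u_3+\xi u_4$ in $U^4$. Its average over $\xi\in\kappa$ is less than $q^2+q^4/\#\kappa$. The Cauchy--Schwarz inequality gives the claim.

In both cases $\xi$ is a quotient of images of elements of $A_{2j+3}$. Clearing the denominator, we get $q_{3j+4}(x)>\frac12\min(q^2,\#\kappa)$. If $q^2\le\#\kappa$ we are done. Otherwise the image of $A_{3j+4}$ contains more than half of $\kappa$, so the image of $A_{3j+5}\subset A_{4j}$ is $\kappa$.
\end{proof}

\begin{cor}\label{spread}
If $x\in|Z|$ is not saturated and $j=j(x)\le\ell$, then
\[
\log q_\ell(x)\ge c\,j^n(d/j)^{1/2}.
\]
\end{cor}

\begin{proof}
We have $q_5(x)\ge3$, since otherwise $\kappa(x)=\mathbb F_2$ and $x$ is saturated. If $j>7$, then $A_{j-2}$ injects into $\kappa(x)$. So \eqref{size} gives $\log(q_{j-2}(x)/2)\ge cj^n$ in all cases. By Lemma \ref{growth}, the quantity $\log(q_i(x)/2)$ at least doubles when $i$ is replaced by $4i$, as long as $4i\le\ell$. The bound follows.
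\end{proof}

\subsection{A zero estimate}

We now verify condition (Z) for the map $J$. Let $g_1,\dots,g_n\in A$ be the values at $(y_1,\dots,y_N)$ of independent uniformly random integer polynomials of degree at most $\ell$ with coefficients in $[-4^\ell,4^\ell]$. Let $\mathcal M$ consist of $0$ and the monomials of degree at most $n$ in the $y_i$, and put
\[
S=\{\alpha_1g_1+\dots+\alpha_ng_n:\alpha_i\in\mathcal M\}.
\]
This set has a bounded number of elements, and it lies in $A_{4\ell}\subset A_{\eta d}$ for large $d$.

\begin{lem}\label{zero}
Let $d$ be large, $x\in|Z|$, $D\ge1$, and let $k$ be a field containing $\kappa(x)$. A non-zero polynomial $P\in k[v_0,\dots,v_m]$ of degree at most $D$ vanishes on all of $J(S)\bmod\m_x$ with probability at most $2nD^{2n}/q_\ell(x)$.
\end{lem}

\begin{proof}
First, $g_i(x)$ takes any given value with probability at most $2/q_\ell(x)$. Indeed, the set of polynomials giving that value has $q_\ell(x)$ disjoint translates in the box with coefficient bound $4^\ell+2^\ell$. For large $\ell$ this box is at most twice as large as the original one.

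We may take $k$ algebraically closed. Identify $k^n$ with the ring $k\oplus k\epsilon_1\oplus\dots\oplus k\epsilon_m$ in which all products $\epsilon_i\epsilon_{i'}$ vanish. Then $J$ induces a ring homomorphism $J_x:A\to k^n$. Its image contains $\epsilon_i=J_x(t_i-t_i^{\#\kappa(x)})$.

Define closed subsets of $k^n$ by $V_0=\{P=0\}$ and
\[
V_i=\{v:v+J_x(\alpha g_i)\in V_{i-1}\text{ for all }\alpha\in\mathcal M\}\subset V_{i-1}.
\]
They are defined by equations of degree at most $D$. Any such set has at most $D^n$ irreducible components, by the B\'ezout inequality \cite[Proposition 2.3]{HS80}. If $P$ vanishes on $J_x(S)$, then $0\in V_n$. As $\dim V_0<n$, it suffices to prove the following: given $g_1,\dots,g_{i-1}$ with $V_{i-1}\neq\emptyset$, the probability that $\dim V_i=\dim V_{i-1}$ is at most $2D^{2n}/q_\ell(x)$.

If the dimensions agree, then for some component $V$ of $V_{i-1}$ of maximal dimension, the point $J_x(g_i)$ lies in
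\[
E_V=\{e\in k^n:V+J_x(\alpha)e\subset V_{i-1}\text{ for all }\alpha\in\mathcal M\}.
\]
This set is also defined in degree at most $D$. We claim that the coordinate $v_0$ is constant on each irreducible component $E$ of $E_V$. Granting this, $g_i(x)$ must take one of at most $D^{2n}$ values, and the lemma follows.

For $\alpha\in\mathcal M$, the closure of $V+J_x(\alpha)E$ is irreducible and contained in $V_{i-1}$. By maximality of $\dim V$, it equals $V+J_x(\alpha)e$ for every $e\in E$. So $J_x(\alpha)(E-E)$ lies in the stabilizer of $V$ under translation, which is a closed subgroup of dimension less than $n$.

For $0\le a\le n$, let $H_a$ be the closed subgroup generated by the sets $J_x(\alpha)(E-E)$ with $\alpha$ a monomial of degree at most $a$. These sets are irreducible and contain $0$, so $H_a$ is connected. The $n+1$ groups $H_a$ increase and have dimension less than $n$. Hence $H_a=H_{a+1}$ for some $a<n$. This group is stable under multiplication by each $J_x(y_i)$, hence by $J_x(A)$, and in particular by each $\epsilon_i$.

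If $v_0$ were non-constant on $E$, we would have $v_0(H_a)=k$. Then $H_a\supset\epsilon_iH_a=k\epsilon_i$ for all $i$, so $H_a=k^n$. This contradiction proves the claim.
\end{proof}

\subsection{Unsaturated points}

\begin{prop}\label{unsaturated}
There is $\lambda\in(0,\eta/8]$ such that the probability that $\sigma$ is singular at some unsaturated point $x\in|Z|$ with $j(x)\le\lambda d$ tends to $0$.
\end{prop}

\begin{proof}
Suppose first that the chart is smooth. Fix $7\le j\le\lambda d$, a non-zero $a\in A_j$, and a prime $\q$ minimal over $(a)$. Let $R=A/\q$, and let $\mathcal Q$ be the set of unsaturated closed points $x$ of $\Spec R$ with $j(x)=j$. Apply Proposition \ref{sieve} with $r=n$ to the map $\sigma\mapsto J(f_\sigma)\bmod\q$. The growth condition on $R$ holds with $M\le d^C$ by Lemma \ref{hypersurface}. By Corollary \ref{spread} and Lemma \ref{zero}, condition (Z) holds with $\log D\ge cj^n(d/j)^{1/2}$. So $\sigma$ is singular at a point of $\mathcal Q$ with probability at most
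\[
d^C\exp\big(-cj^n(d/j)^{1/2}\big).
\]

Every point in the statement arises from some triple $(j,a,\q)$. For given $j$, there are at most $\exp(Cj^n)$ pairs $(a,\q)$, by \eqref{size} and Lemma \ref{hypersurface}. The total probability is therefore at most
\[
\sum_{7\le j\le\lambda d}d^C\exp\Big(j^n\big(C-c(d/j)^{1/2}\big)\Big),
\]
with constants independent of $\lambda$. If $\lambda$ is small enough, this is at most $d^{C}\exp(-c\sqrt d)$.

For a vertical chart over $p$, the numbers $j(x)$ are bounded, since $p\in\m_x$. Apply the sieve once, to $R=\bar A$, using Lemma \ref{hypersurface} with $a=p$. The same bound results.
\end{proof}

Fix such a $\lambda$, and call $x\in|Z|$ \emph{large} if $j(x)>\lambda d$. For large $d$, such a point has $A_{\lambda d}\cap\m_x=\{0\}$, and $A_{\lambda d-1}$ injects into $\kappa(x)$. Hence
\begin{equation}\label{large}
\operatorname{char}\kappa(x)>2^{\lfloor\lambda d\rfloor}\qquad\text{and}\qquad\log\#\kappa(x)\ge cd^n .
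\end{equation}
In particular, a vertical chart has no large points once $d$ is large.

\section{Singular points of large norm}\label{sec5}

Fix a smooth chart. For $f\in A$ put $\Hess f=\det(\partial_i\partial_kf)$, with $\Hess f=1$ if $m=0$. Let $\Crit f$ be the set of closed points $z$ of $W_\Q$ at which all the $\partial_if$ vanish and $\Hess f$ does not. Neither $\Hess f$ nor $\Crit f$ changes when an integer is added to $f$.

\subsection{Degenerate singular points}

\begin{lem}\label{hessian}
The probability that $\sigma$ is singular at a large point where $\Hess f_\sigma$ vanishes tends to $0$.
\end{lem}

\begin{proof}
We may assume $m\ge1$. At such a point the Hessian matrix has a non-zero kernel vector $(w_1,\dots,w_m)$. Treating each coordinate in turn, we may assume $w_1=1$. Let $R=A[w_2,\dots,w_m]$ be the polynomial ring, filtered using the generators $y_i$ and $w_k$. By \eqref{size}, $\log\#R_i\le Ci^{2m}$. Put $r=2m+1$ and
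\[
J'(f)=\Big(f,\ (\partial_if)_{1\le i\le m},\ \big(\textstyle\sum_kw_k\partial_i\partial_kf\big)_{1\le i\le m}\Big)\in R^r .
\]
Let $Q=2^{\lfloor\lambda d\rfloor}$, and let $\mathcal Q$ be the set of maximal ideals of $R$ of residual characteristic greater than $Q$. For the sections under consideration, $J'(f_\sigma)$ vanishes at a point of $\mathcal Q$.

The images under $J'$ of the $r$ functions $1$, $t_i$ and $t_1t_i$ $(1\le i\le m)$ form a block triangular matrix of determinant $\pm2$. Let $S$ consist of one random linear combination of these functions, with independent coefficients uniform in $\{1,\dots,Q\}$. Then $S\subset A_{\eta d}$ for large $d$. By the Schwartz--Zippel lemma, condition (Z) holds with $D=Q/2$. Proposition \ref{sieve} bounds the probability by $d^CQ^{-1/2}$.
\end{proof}

\subsection{Height and discriminant of the polar curve}

In the previous arguments powers of $d$ could be lost freely. Here the exponent $n$ must match the one in \eqref{large}.

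\begin{prop}\label{polar}
Let $j\ge1$ and $f\in A_j$. For $z\in\Crit f$, write $K_z$ for its residue field and $D_z=[K_z:\Q]$. Then
\[
\sum_{z\in\Crit f}D_z\le Cj^{m}\qquad\text{and}\qquad\sum_{z\in\Crit f}D_z\big(h(f(z))+\delta(K_z)\big)\le Cj^{n}.
\]
\end{prop}

\begin{proof}
Let $h(z)$ be the Weil height of $(1:y_1(z):\dots:y_N(z))$. Represent $\partial_if\in A_{Cj}$ by a form $P_i$ of degree at most $Cj$ to which \eqref{bezout} applies. Put $V_0=\overline\Y$. Obtain $V_i$ from $V_{i-1}$ by discarding the components on which $P_i$ vanishes identically, intersecting with $\dv P_i$, and discarding the vertical components. By \eqref{bezout}, both $\deg V_i$ and $h(V_i)$ are at most $Cj^i$.

At $z\in\Crit f$, the locus $P_1=\dots=P_i=0$ in $W_\Q$ has dimension $m-i$. So no component through $z$ is ever discarded, and the closure of $z$ is a component of $V_m$. Its height is at least $D_zh(z)$. Therefore
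\begin{equation}\label{sumz}
\sum_zD_z\big(1+h(z)\big)\le Cj^m .
\end{equation}
This proves the first bound. Since $h(f(z))\le j(h(z)+\log2)$, it also proves the bound for the heights.

We next show that the monomials of degree at most $Cj$ in the $y_i(z)$ span $K_z$ over $\Q$. View $z$ as a point of $\overline\Q{}^N$. From a fixed set of generators of the ideal of $W_\Q$, choose $N-m$ with independent differentials at $z$, and adjoin the dehomogenized $P_i$. We get polynomials $F_1,\dots,F_N\in\Q[Y_1,\dots,Y_N]$ of degree at most $Cj$ that vanish at $z$ and have non-zero Jacobian there. Write $F_i=\sum_kF_{ik}\cdot(Y_k-z_k)$ with $\deg F_{ik}\le Cj$. The polynomial $\det(F_{ik})$ is non-zero at $z$. It vanishes at every other common zero $z'$ of the $F_i$, because the matrix $(F_{ik}(z'))$ kills $z'-z$. Thus polynomials of degree at most $Cj$ interpolate every function on the set of conjugates of $z$, which is the spanning statement.

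Choose a $\Q$-basis $(\omega_i)$ of $K_z$ among these monomials, and let $\mathfrak b$ be the fractional ideal it generates. As in \cite{Si84}, Hadamard's inequality gives
\[
|\disc K_z|\cdot(\mathrm N\mathfrak b)^2\le|\det(\iota\omega_i)|^2\le D_z^{D_z}\prod_{\iota:K_z\to\C}\max_i|\iota\omega_i|^2 .
\]
So $\delta(K_z)$ is at most $\log D_z$ plus twice the projective height of $(\omega_i)$. That height is at most $Cj\,h(z)$, and $\log D_z\le Cj$. Hence $\delta(K_z)\le Cj(1+h(z))$, and \eqref{sumz} completes the proof.
\end{proof}

\subsection{Square factors of consecutive translates}

\begin{lem}\label{belyi}
Assume Hypothesis \textup{(abc)}. For every integer $B\ge1$ there are constants $p_B$ and $C_B$ with the following property. Let $K$ be a number field, $\alpha\in K$ and $I\subset\{1,\dots,B\}$. Suppose that for each $\nu\in I$ we have $\alpha\ne\nu$, and that $\p_\nu$ is a prime of $K$ of residual characteristic greater than $p_B$ with $\ord_{\p_\nu}(\alpha-\nu)\ge2$. Then
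\[
\frac1{[K:\Q]}\sum_{\nu\in I}\log\mathrm N\p_\nu\le3h(\alpha)+\gamma\,\delta(K)+C_B[K:\Q]^{1/n}.
\]
\end{lem}

\begin{proof}
Denote the left side by $\Sigma$. By Belyi's theorem \cite{Be79}, there is a finite morphism $\varphi:\pr^1_\Q\to\pr^1_\Q$, unramified over the complement of $\{0,1,\infty\}$, that sends $1,\dots,B$ into $\{0,1,\infty\}$. Write $\varphi=P/Q$ with coprime integer binary forms of degree $e$. Let $F$ be the product of the distinct primitive irreducible non-constant factors of $PQ(P-Q)$. The Riemann--Hurwitz formula gives $\deg F=e+2$.

Choose $p_B\ge B$ larger than the primes dividing the contents of $P$, $Q$ and $P-Q$. Choose it also larger than the residual characteristic of every prime at which $\beta-\nu$ has positive valuation, where $\beta$ is a root of $F(T,1)$ and $\nu\in\{1,\dots,B\}\smallsetminus\{\beta\}$. We may assume $I\neq\emptyset$. Then $F(\alpha,1)\ne0$, so $\varphi(\alpha)\in K\smallsetminus\{0,1\}$.

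For a prime $\p$ of $K$ put
\[
\mu_\p=\ord_\p F(\alpha,1)-(e+2)\min(0,\ord_\p\alpha)\ge0 .
\]
By the product formula, $\sum_\p\mu_\p\log\mathrm N\p\le[K:\Q]\big((e+2)h(\alpha)+O_B(1)\big)$. A prime of residual characteristic greater than $p_B$ contributes to $\rad_K(\varphi(\alpha))$ only if $\mu_\p\ge1$, and the other primes contribute $O_B(1)$ in total. The primes $\p_\nu$ are distinct because $p_B\ge B$. They satisfy $\mu_{\p_\nu}\ge2$ because $T-\nu$ divides $F(T,1)$ in $\Z[T]$. Hence
\[
\rad_K(\varphi(\alpha))\le(e+2)h(\alpha)-\Sigma+O_B(1).
\]
On the other hand, $h(\varphi(\alpha))\ge e\,h(\alpha)-O_B(1)$. Hypothesis (abc) with $\varepsilon=\min\big(\frac1{e+2},\frac1n\big)$ now gives
\[
(1+\varepsilon)\Sigma\le\big(2+\varepsilon(e+2)\big)h(\alpha)+\gamma\,\delta(K)+O_B\big([K:\Q]^{1/n}\big).\qedhere
\]
\end{proof}

\subsection{Singular members of a pencil}

\begin{prop}\label{top}
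Assume Hypothesis \textup{(abc)}. The probability that $\sigma$ is singular at a large point of $W$ tends to $0$.
\end{prop}

\begin{proof}
We use Lemma \ref{folner}(b) twice, each time with $T$ a set of lifts of consecutive integers.

First take the integers $1,\dots,2^{\lfloor\eta d\rfloor}$. For $f\in A_{Cd}$, Proposition \ref{polar} shows that $f-\nu$ vanishes at a point of $\Crit f$ for at most $Cd^m$ integers $\nu$. So the probability that $f_\sigma$ vanishes at a point of $\Crit f_\sigma$ tends to $0$.

Call $f\in A$ \emph{exceptional} if it vanishes at no point of $\Crit f$, and there is a large point $x$ with $f\in\m_x^2$ and $\Hess f\notin\m_x$. By the previous paragraph and Lemma \ref{hessian}, it is enough to show that $\Pr(f_\sigma\text{ is exceptional})\to0$.

Fix $B\ge1$. Let $f\in A_{Cd}$, and let $I$ be the set of $\nu\in\{1,\dots,B\}$ such that $f-\nu$ is exceptional. For $\nu\in I$ choose a corresponding large point $x_\nu$. It lies on
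\[
\Gamma=\Spec A/(\partial_1f,\dots,\partial_mf),
\]
and $\Gamma$ is \'etale over $\Z$ at $x_\nu$ because the Hessian is invertible there. So $\mathcal O_{\Gamma,x_\nu}$ is a discrete valuation ring whose fraction field is $K_z$ for some $z=z_\nu\in\Crit f$. It is the localization of $\mathcal O_{K_z}$ at a prime $\p_\nu$ with residue field $\kappa(x_\nu)$. Since $f-\nu$ is exceptional, we have
\[
f(z_\nu)\neq\nu\qquad\text{and}\qquad\ord_{\p_\nu}\big(f(z_\nu)-\nu\big)\ge2 .
\]

By \eqref{large}, $\log\mathrm N\p_\nu\ge cd^n$, and the residual characteristic of $\p_\nu$ exceeds $p_B$ when $d$ is large. For each $z\in\Crit f$, apply Lemma \ref{belyi} to $K_z$, the element $\alpha=f(z)$, and those $\nu\in I$ with $z_\nu=z$. Multiply by $D_z$, sum over $z$, and use Proposition \ref{polar}. We obtain
\[
\#I\cdot cd^n\le\sum_zD_z\Big(3h(f(z))+\gamma\,\delta(K_z)+C_BD_z^{1/n}\Big)\le Cd^n+C_B\,(Cd^m)^{1+1/n}.
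\]
Here $c$ and $C$ do not depend on $B$, and $m(1+1/n)<n$. Hence there is a constant $C_0$, independent of $B$ and $f$, such that $\#I\le C_0$ whenever $d$ is large in terms of $B$.

Lemma \ref{folner}(b), applied to lifts of $1,\dots,B$, now gives
\[
\limsup_{d\to\infty}\Pr(f_\sigma\text{ is exceptional})\le\frac{2C_0}B .
\]
Since $B$ is arbitrary, the proposition follows.
\end{proof}

\section{Final step}\label{sec6}

\subsection{Proof of Theorems \ref{main} and \ref{uncond}}

Fix finitely many charts whose subschemes $Z$ cover $\Y$, and assign each closed point of $\Y$ to one chart containing it. The words saturated and large refer to that chart.

Fix $M\ge2$. There are finitely many closed points of norm at most $M$, and $\#(\mathcal O_{\Y,x}/\m_x^2)=\#\kappa(x)^{n+1}$ because $\Y$ is regular. By Lemma \ref{folner}(c), the probability that $\sigma$ is singular at none of them tends to
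\[
\prod_{\#\kappa(x)\le M}\big(1-\#\kappa(x)^{-(n+1)}\big).
\]
By Lemma \ref{saturated} and Proposition \ref{unsaturated}, the probability that $\sigma$ is singular at a point which has norm greater than $M$ and is not large is at most
\[
2\sum_{\#\kappa(x)>M}\#\kappa(x)^{-(n+1)}+o(1)\qquad(d\to\infty).
\]
The sum tends to $0$ as $M\to\infty$, since $\zeta_\Y(s)$ converges absolutely for $s>n$.

If $c$ is small enough, then by \eqref{large} none of the points considered in Theorem \ref{uncond} is large. For large $d$ they include all points of norm at most $M$. Letting $d\to\infty$ and then $M\to\infty$ proves Theorem \ref{uncond}. Under Hypothesis (abc), the large points contribute $o(1)$ by Proposition \ref{top}, and Theorem \ref{main} follows in the same way.\qed

\subsection{Proof of the corollaries}

For Corollary \ref{exist}, regular divisors have positive density by Theorem \ref{main}, and irreducible divisors have density $1$ by the main theorem of \cite{Ch21}. By Lemma \ref{folner}(a), it does not matter whether the unit ball is taken open or closed. A divisor with both properties is integral. It meets $\X_\Q$, since it is ample and $\dim\X_\Q\ge1$, so it is flat over $\Z$.

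For Corollary \ref{forms}, choose $a>1$ and an integer $k\ge1$ with $a(m+1)^{1/2k}\le R$. Give $\mathcal O(1)$ on $\pr^m_\Z$ the metric
\[
\lVert T_i\rVert(z)=\frac{|z_i|}{a\,\big(\sum_j|z_j|^{2k}\big)^{1/2k}} .
\]
This metric is smooth and semipositive, and all monomials have norm less than $1$, so the Hermitian line bundle is ample. For a form $\sigma$ of degree $d$, let $|\sigma|$ be $R^{-d}$ times the largest absolute value of a coefficient. Cauchy's estimate on the unit torus gives $|\sigma|\le\lVert\sigma\rVert_\infty$, and the triangle inequality gives $\lVert\sigma\rVert_\infty\le\big((m+1)R\big)^d|\sigma|$. So \eqref{norms} holds, and the limiting proportion is
\[
\zeta_{\pr^m_\Z}(m+2)^{-1}=\prod_{i=2}^{m+2}\zeta(i)^{-1}.
\]
This proves the corollary.\qed

\end{document}
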